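# A short proof of Chan's desingularization theorem, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan proved that a compact Calabi–Yau 3-fold with a conical singularity can be desingularized by gluing in an asymptotically conical Calabi–Yau 3-fold of rate $\lambda<-3$. His proof uses a modified version of Joyce's existence theorem for torsion-free $G_2$-structures. We give a direct proof of the full statement, based on one contraction mapping in an unweighted Sobolev space and one integration by parts. The same argument desingularizes Calabi–Yau $n$-folds for every $n\ge2$ when $\lambda<-n$.

## 1. Introduction

Manifolds are connected, and $n\ge2$. An *$SU(n)$-structure* on a $2n$-manifold is a pair of smooth forms $(\omega,\Omega)$ that at each point is linearly equivalent to
$$\omega_{\rm st}=\tfrac i2\sum dz_j\wedge d\bar z_j,\qquad \Omega_{\rm st}=dz_1\wedge\dots\wedge dz_n .$$
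It determines an almost complex structure $J$ and a metric $g$. It is *Calabi–Yau* if $d\omega=0$ and $d\Omega=0$. Equivalently, $J$ is integrable, $g$ is Kähler, and $\Omega$ is parallel.

### 1.1. The gluing

Let $V=\Gamma\times(0,\infty)$, with $\Gamma$ compact, be a Calabi–Yau cone. Thus $g_V=dr^2+r^2g_\Gamma$, and $\omega_V,\Omega_V$ are homogeneous of degrees $2,n$ under the dilations $m_s(y,r)=(y,sr)$. For a form $\eta$ on part of $V$, write $\eta=O(r^\mu)$ if $|\nabla^j\eta|\le C_jr^{\mu-j}$ for all $j\ge0$, with respect to $g_V$. We are given two spaces.

* A compact Calabi–Yau $n$-fold $(M_0,\omega_0,\Omega_0)$ with a *conical singularity* $x$ of rate $\nu>0$. It is smooth away from $x$, and a punctured neighbourhood of $x$ has a parametrization $\Phi$ by $\{r<r_0\}$ such that $\Phi^*\omega_0-\omega_V$ and $\Phi^*\Omega_0-\Omega_V$ are $O(r^\nu)$.
* An *asymptotically conical* Calabi–Yau $n$-fold $(Y,\omega_Y,\Omega_Y)$ of rate $\lambda<-n$. The complement of a compact set has a parametrization $\Upsilon$ by $\{r>R\}$ such that $\Upsilon^*\omega_Y-\omega_V$ and $\Upsilon^*\Omega_Y-\Omega_V$ are $O(r^\lambda)$.

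We take $r_0$ small and $R\ge1$ large, so that $g_0$ and $g_Y$ are uniformly equivalent to $g_V$ in these charts.

A closed $p$-form $\eta=O(r^\mu)$ has a primitive that is $O(r^{\mu+1})$, on $\{r<r_0\}$ if $p+\mu>0$ and on $\{r>R\}$ if $p+\mu<0$. Indeed, $\frac{d}{ds}m_s^*\eta=d(s^{-1}m_s^*\iota_{r\partial_r}\eta)$ and $m_s^*\eta=s^{p+\mu}O(r^\mu)$, so we can integrate over $s\in(0,1)$ or $s\in(1,\infty)$ respectively. Hence
$$\Phi^*\omega_0=\omega_V+da,\quad \Phi^*\Omega_0=\Omega_V+dA,\quad \Upsilon^*\omega_Y=\omega_V+db,\quad \Upsilon^*\Omega_Y=\Omega_V+dB,$$
where $a,b$ are real, $a,A=O(r^{\nu+1})$ and $b,B=O(r^{\lambda+1})$. Fix any such primitives. The forms $b_t=t^2m_{1/t}^*b$ and $B_t=t^nm_{1/t}^*B$ are $t^{-\lambda}O(r^{\lambda+1})$.

For small $t>0$, remove $\{x\}\cup\Phi\{r\le tR\}$ from $M_0$, and remove $\Upsilon\{r\ge r_0/t\}$ from $Y$. Identifying $\Phi(y,r)$ with $\Upsilon(y,r/t)$ for $tR<r<r_0$ gives a compact manifold $M_t$.

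Fix $\alpha\in(0,1)$ and a smooth $F:\mathbb R\to[0,1]$ with $F=0$ on $(-\infty,1]$ and $F=1$ on $[2,\infty)$. Put $\chi=F(t^{-\alpha}r)$, and on the overlap set
$$\omega_t=\omega_V+d\big(\chi a+(1-\chi)b_t\big),\qquad \Omega_t=\Omega_V+d\big(\chi A+(1-\chi)B_t\big).\tag{1}$$
On the two sides of the *neck* $\{t^\alpha\le r\le2t^\alpha\}$ these forms equal $(\omega_0,\Omega_0)$ and $(t^2\omega_Y,t^n\Omega_Y)$, so they extend to closed forms on $M_t$. We measure $C^0$ norms with any metric $g_t$ that is equivalent, uniformly in $t$, to $g_0$ on the first piece and to $t^2g_Y$ on the second.

**Theorem 1.** *There are $\kappa,K>0$ such that, for all small $t$, the manifold $M_t$ has a Calabi–Yau structure $(\tilde\omega_t,\tilde\Omega_t)$ with the following properties.*

1. *$\|\tilde\omega_t-\omega_t\|_{C^0}\le Kt^\kappa$ and $\|\tilde\Omega_t-\Omega_t\|_{C^0}\le Kt^\kappa$.*
2. *$[\omega_t]=c_t[\tilde\omega_t]$ in $H^2(M_t,\mathbb R)$ for some $c_t>0$.*
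3. *If $n=3$, then $[\operatorname{Re}\tilde\Omega_t]=[\operatorname{Re}\Omega_t]$ in $H^3(M_t,\mathbb R)$.*

*If $\alpha>n/(n+\nu)$, one can arrange that $\omega_t=c_t\tilde\omega_t$ as forms, and take*
$$\kappa=\min\{\alpha(n+\nu)-n,\ (1-\alpha)(-\lambda-n)\}.\tag{2}$$

For $n=3$ this contains Chan's main theorem [C1, Theorem 5.2]. His family is the special case in which the charts are symplectic and $a=b=0$. His metric $g_t$ is one of those allowed above: it equals $g_0$ or $t^2g_Y$ off the neck, and on the neck it is a smooth pointwise function of $(\omega_t,\Omega_t)$ whose value at $(\omega_V,\Omega_V)$ is $g_V$. For his choice $\alpha=\frac{6+\nu}{2(3+\nu)}$, formula (2) gives exactly his exponent.

### 1.2. Previous work

The gluing construction is Chan's. He proves Darboux theorems at the two ends and passes to a $G_2$-structure on $S^1\times M_t$. He then applies Joyce's existence theorem [J, Theorem 11.6.1], which must be reworked in an $S^1$-invariant form with different exponents. Finally he descends to $M_t$ and uses a holonomy argument to control the cohomology classes. The sequel [C2] treats the obstructed case $\lambda=-3$, and Karigiannis [K] treats $G_2$ conifolds. Both also rest on Joyce's theorem.

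Two later results work in higher dimensions. Arezzo and Spotti [AS, Corollary 1.2] use weighted Hölder spaces to treat crepant resolutions of rate $-2n$ that are $i\partial\bar\partial$-exact at infinity. Benabida [Be] uses the $b$-calculus to obtain full asymptotic expansions on crepant resolutions and on given polarized smoothings, under further hypotheses. Both start from a complex manifold known in advance. They therefore identify the resulting complex structure, which Theorem 1 does not do. They do not recover Chan's theorem in general, since there the complex structure must itself be constructed. I know of no earlier proof of the full theorem that avoids Joyce's.

### 1.3. What is new

For $n=3$ the contribution is the proof. For $n\ge4$ the statement also appears to be new in this generality.

We keep $\omega$ fixed. For $n\ge3$, the equation $d\Omega=0$ for an $SU(n)$-structure $(\omega,\Omega)$ is overdetermined. We relax it to
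$$d(\Omega+\xi)=0,$$
where $\xi$ lies in a certain bundle $E$. We choose $E$ so that the variation of $J$ and the new unknown $\xi$ together make up an arbitrary anti-self-dual $n$-form. The linearized equation is then solved by orthogonal projections, so no eigenvalue estimate is needed. An integration by parts (Lemma 2) shows that the relaxed equation forces $d\Omega=0$.

The proof uses no $G_2$ geometry, weighted spaces, Darboux theorem, holonomy argument or Monge–Ampère theory, and it quotes no result from [C1] or [J]. Its inputs are textbook facts: Hodge and Lefschetz theory, local Sobolev and elliptic estimates, and Bochner's vanishing theorem.

Several ideas have antecedents. Correcting by an anti-self-dual middle-degree form, with $L^2$ control of the error, is Joyce's method for $Spin(7)$ [J, Chapter 13]; see also Donaldson [D] in real dimension four. Solving a modified equation and then showing that the extra terms vanish is the pattern of [J, §10.3]. Goto [G] deforms Calabi–Yau structures as systems of closed forms, and Egorov [E] proposed varying $\Omega$ with $\omega$ fixed. The pointwise identity in Lemma 2 is of the same kind as the torsion identities in [Br, BV].

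## 2. A criterion for $d\Omega=0$

Fix an $SU(n)$-structure. Forms are complex-valued, $*$ is extended complex-linearly, and inner products are Hermitian. For $l=p+q\le n$, let $P^{p,q}\subset\Lambda^{p,q}$ be the bundle of primitive forms, those with $\omega^{n-l+1}\wedge\beta=0$.

We use two facts from linear algebra [H, Propositions 1.2.30 and 1.2.31]. The first is the orthogonal Lefschetz decomposition
$$\Lambda^n=\bigoplus_{p+q+2j=n}\omega^j\wedge P^{p,q}.$$
The second is Weil's formula
$$*\,\frac{\omega^j\wedge\beta}{j!}=(-1)^q\,i^{-l^2}\,\frac{\omega^{n-l-j}\wedge\beta}{(n-l-j)!}\qquad(\beta\in P^{p,q}).\tag{3}$$

On $n$-forms put $\sigma=*$ if $n$ is even, and $\sigma=i*$ if $n$ is odd. By (3), $\sigma$ acts on $\omega^j\wedge P^{p,q}$ as $(-1)^q$. Its $(-1)$-eigenbundle $\Lambda_-$ is therefore the sum of the summands with $q$ odd. Define $E$ and $W$ by the orthogonal decompositions
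$$\Lambda_-=P^{n-1,1}\oplus E,\qquad W=\Lambda^{n,0}\oplus\Lambda^{n-1,1}\oplus P^{n-2,2}.$$
The Lefschetz summands of $W$ are $P^{n,0}$, $\omega\wedge P^{n-2,0}$, $P^{n-1,1}$ and $P^{n-2,2}$. Only the third has $q$ odd. Hence
$$E\perp W,\qquad *W=W.\tag{4}$$
For $n=3$ we have $E=\Lambda^{0,3}\oplus(\omega\wedge\Lambda^{0,1})$.

**Lemma 2.** *There is $\varepsilon_n>0$, depending only on $n$, with the following property. Let $(\omega,\Omega)$ be an $SU(n)$-structure on a compact manifold, with $d\omega=0$. Let $\xi$ be a smooth section of $E$ with $|\xi|\le\varepsilon_n$. If $d(\Omega+\xi)=0$, then $d\Omega=0$.*

*Proof.* Constants in this proof depend only on $n$. The operator $d$ has components of bidegrees $(2,-1)$, $(1,0)$, $(0,1)$ and $(-1,2)$. Call the last one $N$. It is a derivation that vanishes on functions and on $(0,1)$-forms. If $\theta$ has type $(1,0)$, differentiating $\theta\wedge\Omega=0$ gives $N\theta\wedge\Omega=\theta\wedge d\Omega$. Wedging with $\Omega$ is injective on $\Lambda^{0,2}$, so
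$$|N\beta|\le C|d\Omega|\,|\beta|\quad\text{for every form }\beta.\tag{5}$$

The form $d\Omega$ has types $(n,1)$ and $(n-1,2)$, and $\omega\wedge\cdot:\Lambda^{n-1}\to\Lambda^{n+1}$ is an isomorphism. So
$$d\Omega=\omega\wedge\tau,\qquad \tau=\tau_0+\tau_1,\qquad \tau_0\in\Lambda^{n-1,0},\quad \tau_1\in\Lambda^{n-2,1}.$$
Since $d\omega=0$, we have
$$\omega^2\wedge\tau=d(\omega\wedge\Omega)=0,\qquad \omega\wedge d\tau=d(d\Omega)=0.$$
Thus $\tau$ and $d\tau$ are primitive, and so are their components of each type. By (3), with $c=i^{-(n-1)^2}$,
$$*d\Omega=c(\tau_0-\tau_1)=c(2\tau_0-\tau).$$
In particular $|\tau|=|d\Omega|$.

The form $d\tau_0-N\tau_0$ has only types $(n,0)$ and $(n-1,1)$, so it lies in $W$. The form $d\tau-N\tau_1$ is the sum of the components of $d\tau$ of types $(n,0)$, $(n-1,1)$ and $(n-2,2)$. The last of these is primitive, so this form also lies in $W$. Therefore
$$d*d\Omega\equiv c\,(2N\tau_0-N\tau_1)\pmod W.$$
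Since $d^*=-*d\,*$, (4) and (5) give the pointwise bound $|\langle\xi,d^*d\Omega\rangle|\le C|\xi|\,|d\Omega|^2$. Hence
$$\int|d\Omega|^2=-\int\langle d\xi,d\Omega\rangle=-\int\langle\xi,d^*d\Omega\rangle\le C\varepsilon_n\int|d\Omega|^2 .$$
Choose $\varepsilon_n<1/C$. ∎

## 3. The perturbation theorem

Let $L=(L_j)_{j\ge0}$ be a sequence of positive constants. Call an $SU(n)$-structure on a compact manifold *$L$-bounded* if every point is the centre of a chart onto the unit ball of $\mathbb R^{2n}$ in which
$$L_0^{-1}g_{\rm Eucl}\le g\le L_0\,g_{\rm Eucl},\qquad |\partial^j\omega|+|\partial^j\Omega|\le L_j\quad(j\ge1).$$
No upper bound on volume or diameter is assumed. In this section $C,C_1,C_2$ depend only on $n$ and $L$.

Put $k=n+3$, and let $\|f\|=\sum_{j\le k}\|\nabla^jf\|_{L^2}$ be the Sobolev $H^k$ norm. For tensors $f,f'$ we have
$$\|f\|_{C^0}\le C\|f\|,\qquad \|f\otimes f'\|\le C\|f\|\,\|f'\|,\tag{6}$$
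and for forms $f$ we have
$$C^{-1}\|f\|\le\sum_{j\le k}\|(d+d^*)^jf\|_{L^2}\le C\|f\|.\tag{7}$$
To obtain these, cover the manifold by coordinate balls of a fixed small radius whose doubles have bounded overlap. On each ball apply the Euclidean Sobolev embedding and multiplication theorems, which hold because $k>n$, or the interior elliptic estimate for $d+d^*$. Then sum the squares.

**Theorem 3.** *There are $\delta_0,C>0$, depending only on $n$ and $L$, with the following property. Let $(\omega,\Omega)$ be an $L$-bounded $SU(n)$-structure on a compact manifold $M$, with $d\omega=0$. Let $\Psi$ be a smooth closed complex $n$-form with $\delta:=\|\Psi-\Omega\|\le\delta_0$.*

*(a) There is a Calabi–Yau structure $(\omega,\Omega')$ with $\|\Omega'-\Psi\|_{C^0}\le C\delta$.*

*(b) If $n=3$ and $\omega\wedge\operatorname{Re}\Psi$ is exact, then moreover $[\operatorname{Re}(z\Omega')]=[\operatorname{Re}\Psi]$ for a constant $z\in\mathbb C$ with $|z-1|\le C\delta$.*

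*Proof.* **Step 1: the linear problem.** Write the Hodge decomposition of an $n$-form as $f=f_e+f_h+f_c$, with exact, harmonic and coexact parts. Define the real-linear operator
$$Tf=(1-\sigma)(f_c+\operatorname{Re}f_h).$$
Then $Tf$ is a section of $\Lambda_-$, and
$$f-Tf=(f_e+\sigma f_c)+(i\operatorname{Im}f_h+\sigma\operatorname{Re}f_h).$$
The first bracket is exact. The second is harmonic, and it is purely imaginary when $n$ is odd. Hence
$$Tf-f\ \text{ is closed, and its real part is exact if $n$ is odd.}\tag{8}$$
The operator $T$ commutes with the Laplacian $\Delta$ and has norm at most $2$ on $L^2$. Since $\|(d+d^*)^jf\|_{L^2}=\|\Delta^{j/2}f\|_{L^2}$, (7) gives
$$\|Tf\|\le C_1\|f\|.\tag{9}$$

**Step 2: the unknown.** Let $S$ be a real endomorphism of $TM$ with $SJ=-JS$. Let $D_S$ be the derivation of the exterior algebra that sends a 1-form $\theta$ to $\theta\circ S$. Then $(e^S)^*=e^{D_S}$.

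In a standard frame $D_Sdz_j=\sum_ls_{jl}\,d\bar z_l$, where $(s_{jl})$ is an arbitrary complex matrix. So $S\mapsto D_S\Omega$ is an isomorphism onto $\Lambda^{n-1,1}$. Applying $D_S$ to $\omega\wedge\Omega=0$ gives
$$D_S\omega\wedge\Omega=-\omega\wedge D_S\Omega.$$
The form $D_S\omega$ is real and of type $(2,0)+(0,2)$. It therefore vanishes whenever $D_S\Omega$ is primitive.

Given a section $u=v+\xi$ of $\Lambda_-=P^{n-1,1}\oplus E$, define $S=S(u)$ by $D_S\Omega=v$. The bundle automorphism $e^S$ then preserves $\omega$. Put
$$\Theta(u)=(e^S)^*(\Omega+\xi)=\Omega+u+Q(u),\qquad Q(u)=\sum_{j\ge1}D_S^{\,j}\Big(\frac{v}{(j+1)!}+\frac{\xi}{j!}\Big).$$

The maps $u\mapsto v,\xi,S$ are real-linear bundle maps. Their coefficients are fixed smooth functions of $(\omega,\Omega)$, so their derivatives are bounded in terms of $L$. By (6), the $j$th term of $Q$ comes from a $(j+1)$-linear map on $H^k$ of norm at most $C^{j+1}/j!$. Hence $Q(0)=0$ and
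$$\|Q(u)-Q(u')\|\le C_2(\|u\|+\|u'\|)\,\|u-u'\|\qquad\text{for }\|u\|,\|u'\|\le1.\tag{10}$$

**Step 3: the fixed point.** Take $\delta_0$ so small that $2C_1\delta_0\le1$ and $8C_1^2C_2\delta_0\le1$. By (9) and (10), the map
$$u\longmapsto T\big(\Psi-\Omega-Q(u)\big)$$
sends the ball $\|u\|\le2C_1\delta$ in $H^k(\Lambda_-)$ to itself, with Lipschitz constant at most $\frac12$. Let $u$ be its fixed point. With $f=\Psi-\Omega-Q(u)$ we have $\Theta(u)-\Psi=Tf-f$. So (8) gives
$$d\Theta(u)=0,\qquad\text{and}\qquad[\operatorname{Re}\Theta(u)]=[\operatorname{Re}\Psi]\ \text{ if $n$ is odd}.\tag{11}$$

We check that $u$ is smooth. By Sobolev embedding, $u\in C^{2,1/2}$. Since $\sigma d^*d=dd^*\sigma$ and $\sigma u=-u$, applying $(1-\sigma)d^*$ to $d\Theta(u)=0$ gives
$$\Delta u+(1-\sigma)d^*d\,Q(u)=-(1-\sigma)d^*d\Omega .$$
Here $Q$ is a smooth fibre-preserving map whose fibre derivative has size at most $C|u|\le C\delta$. In a local frame of $\Lambda_-$, the equation is therefore a system
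$$\mathcal A^{ij}(x,u)\,\partial_i\partial_ju=\mathcal B(x,u,\partial u)$$
with $\mathcal A,\mathcal B$ smooth. For small $\delta_0$ its symbol is close to that of $\Delta$, so it is elliptic. If $u\in C^{l,1/2}$ with $l\ge2$, then the coefficients and the right side are $C^{l-1,1/2}$, and linear Schauder regularity [M, Chapter 6] gives $u\in C^{l+1,1/2}$. Thus $u$ is smooth.

**Step 4: proof of (a).** Put $\Omega'=(e^S)^*\Omega$ and $\xi'=(e^S)^*\xi$. Since $e^S$ preserves $\omega$, the pair $(\omega,\Omega')=(e^S)^*(\omega,\Omega)$ is an $SU(n)$-structure. Its metric is $g'=(e^S)^*g$, and the bundle that §2 associates to it is $E'=(e^S)^*E$. So $\xi'$ is a section of $E'$, and
$$|\xi'|_{g'}=|\xi|_g\le C\delta,\qquad d(\Omega'+\xi')=d\Theta(u)=0 .$$
For small $\delta_0$, Lemma 2 applied to $(\omega,\Omega')$ gives $d\Omega'=0$. By (6), $|S|\le C\delta$ and $|\Omega-\Psi|\le C\delta$. Hence $|\Omega'-\Psi|\le C\delta$.

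**Step 5: proof of (b).** Let $n=3$, and work with the Kähler metric $g'$. Write
$$\xi'=w\,\overline{\Omega'}+\omega\wedge\gamma,$$
where $w$ is a function with $|w|\le C\delta$ and $\gamma$ has type $(0,1)$. The form $\xi'$ is closed and is an eigenform of the Hodge star, so it is harmonic. On a Kähler manifold $\omega\wedge\cdot$ commutes with $\Delta$, so
$$\omega^2\wedge\operatorname{Re}\gamma=\omega\wedge\operatorname{Re}\xi'=\omega\wedge\operatorname{Re}\Theta(u)$$
is harmonic. By (11) and the hypothesis it is also exact, so it vanishes. Thus $\operatorname{Re}\gamma=0$, and hence $\gamma=0$.

Now $d(\bar w\,\Omega')=0$, so $\bar w$ is holomorphic and therefore constant. With $z=1+\bar w$ we get $\operatorname{Re}(z\Omega')=\operatorname{Re}\Theta(u)$, and (11) finishes the proof. ∎

## 4. Proof of Theorem 1

Assume first that $\alpha>n/(n+\nu)$, so that the number $\kappa$ in (2) is positive. Constants are now independent of $t$. Rescale by putting
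$$\omega=t^{-2}\omega_t,\qquad \Psi=t^{-n}\Omega_t,\qquad \rho=r/t .$$
Identify the overlap with the region $\{R<\rho<r_0/t\}$ of $V$, with $\rho$ as radial coordinate. By (1), with respect to the cone metric,
$$|\nabla^j(\omega-\omega_V)|+|\nabla^j(\Psi-\Omega_V)|\le C_j\,\rho^{-j}\big((t\rho)^\nu+\rho^\lambda\big).\tag{12}$$
The neck is now $\{t^{\alpha-1}\le\rho\le2t^{\alpha-1}\}$. On it the right side of (12) is at most $C_j'\eta_t$, where
$$\eta_t=t^{\alpha\nu}+t^{-\lambda(1-\alpha)}\longrightarrow0 .$$

**An $SU(n)$-structure near $(\omega,\Psi)$.** The pair $(\omega,\Psi)$ is already an $SU(n)$-structure off the neck. On the neck we correct it pointwise, as follows.

On $\mathbb C^n$, the $Sp(2n,\mathbb R)$-orbit of $\Omega_{\rm st}$ is an embedded submanifold, since the action is algebraic. Let $\pi$ be the nearest-point projection onto it, which is smooth near $\Omega_{\rm st}$. For $(\omega,\Psi)$ near $(\omega_{\rm st},\Omega_{\rm st})$, write $\omega=\omega_{\rm st}(G\,\cdot,\cdot)$. Then $G$ is close to the identity and self-adjoint with respect to $\omega_{\rm st}$. Its power-series square root therefore satisfies $(G^{1/2})^*\omega_{\rm st}=\omega$. Set
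$$\Omega=(G^{1/2})^*\,\pi\big((G^{-1/2})^*\Psi\big).$$
This is a smooth $SU(n)$-equivariant function of $(\omega,\Psi)$. The pair $(\omega,\Omega)$ is an $SU(n)$-structure, and $\Omega=\Psi$ whenever $(\omega,\Psi)$ already is one.

Apply this map at each point near the neck, using $(\omega_V,\Omega_V)$ to identify the tangent space with $\mathbb C^n$, and put $\Omega=\Psi$ elsewhere. We obtain a smooth $SU(n)$-structure $(\omega,\Omega)$ on $M_t$. Since the cone structure is parallel, the chain rule shows that (12) also holds with $\Omega$ in place of $\Psi$.

**The hypotheses of Theorem 3.** The structure $(\omega,\Omega)$ is $L$-bounded, with $L$ independent of $t$. Indeed, the cone has uniform charts at all points with $\rho\ge1$, and by (12) these serve on $\{2R\le\rho\le r_0/(2t)\}$. The rest of $M_t$ consists of a fixed compact part of $Y$ and a fixed compact part of $M_0\setminus\{x\}$ magnified by $1/t$. Magnification only improves the bounds.

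The form $\Psi-\Omega$ is supported in the neck, whose volume is at most $Ct^{-2n(1-\alpha)}$. Its derivatives of orders $0,\dots,k$ are at most $C\eta_t$. Hence
$$\delta=\|\Psi-\Omega\|\le Ct^{-n(1-\alpha)}\eta_t\le Ct^\kappa .$$

If $n=3$, the closed 5-form $\omega\wedge\operatorname{Re}\Psi$ is supported in the neck. It therefore defines a class in
$$H^5_c(\Gamma\times\mathbb R)\cong H^1(\Gamma,\mathbb R)^*.$$
The cone is Ricci-flat, so $\operatorname{Ric}(g_\Gamma)=4g_\Gamma>0$, and this group vanishes by Bochner's theorem. Thus $\omega\wedge\operatorname{Re}\Psi$ is exact on $M_t$.

**Conclusion.** For small $t$, Theorem 3 gives $\Omega'$ and, if $n=3$, a constant $z$. Put $z=1$ if $n\ne3$. Then
$$\tilde\omega_t=|z|^{2/n}\,\omega_t,\qquad \tilde\Omega_t=z\,t^n\,\Omega'$$
is a Calabi–Yau structure. It has properties 2 and 3, with $c_t=|z|^{-2/n}$. Let $g$ be the metric of $(\omega,\Omega)$. Then $t^2g$ is uniformly equivalent to $g_t$, and $|t^p\beta|_{t^2g}=|\beta|_g$ for every $p$-form $\beta$. So property 1 follows from $\|\Omega'-\Psi\|_{C^0}+|z-1|\le Ct^\kappa$.

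**Other values of $\alpha$.** If $\alpha\le n/(n+\nu)$, choose $\hat\alpha\in(n/(n+\nu),1)$. Let $\hat\chi,\hat\omega_t,\hat\Omega_t$ be the corresponding cutoff and forms on the same manifold $M_t$. Then
$$\omega_t-\hat\omega_t=d\big((\chi-\hat\chi)(a-b_t)\big),\qquad \Omega_t-\hat\Omega_t=d\big((\chi-\hat\chi)(A-B_t)\big).$$
The primitives are supported in $\{t^{\hat\alpha}\le r\le2t^\alpha\}$. Both differences are therefore exact on $M_t$, with $C^0$ norm at most $C(t^{\alpha\nu}+t^{-\lambda(1-\hat\alpha)})$. So the Calabi–Yau structure constructed for $\hat\alpha$ also has properties 1–3 for $\alpha$, with a possibly smaller $\kappa>0$. ∎

The same proof applies to finitely many conical singularities, with one neck for each.
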